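\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Carleson's problem for NLS]{Carleson's convergence problem for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's problem asks how much Sobolev regularity forces a solution of the
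Schr\"odinger equation to converge almost everywhere to its initial value.
For the nonlinear equation, sufficient conditions were found by Compaan, Luc\`a
and Staffilani. It is shown here that the linear and nonlinear problems have the
same answer. In particular, below the exponent $n/(2(n+1))$, and in the range where
the Cauchy problem is well posed, a generic solution is unbounded at almost every
point as $t\to0$. The equivalence holds on $\R^n$ for every power, down to the
scaling-critical regularity, and on $\T^n$ for polynomial nonlinearities at
subcritical regularity. It extends to fractal measures and to arbitrary sequences of
times. No smoothing of the Duhamel term is used. In addition, finite-energy weak
solutions of the defocusing equation are shown to converge almost everywhere,
however large the power.

\vspace{.4cm}
\noindent{\scshape R\'esum\'e}. Nous montrons que le probl\`eme de Carleson a la
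m\^eme r\'eponse pour les \'equations de Schr\"odinger lin\'eaire et non lin\'eaire.
En particulier, en dessous de l'exposant $n/(2(n+1))$, lorsque le probl\`eme de Cauchy
est bien pos\'e, une solution g\'en\'erique est non born\'ee en presque tout point
quand $t\to0$. L'\'equivalence vaut sur $\R^n$ et sur le tore, pour des mesures
fractales et pour des suites de temps quelconques. Aucun effet r\'egularisant n'est
utilis\'e. Nous \'etablissons aussi la convergence presque partout des solutions
faibles d'\'energie finie de l'\'equation d\'efocalisante.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the pointwise sense in which a solution of the
nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
i\partial_tu+\Delta u\pm|u|^pu=0,\qquad u\big|_{t=0}=u_0\in H^s,
\end{equation}
takes on its initial value.

For the free group $S(t)=e^{it\Delta}$ on $\R^n$, Carleson \cite{C} asked for which $s$
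one has $S(t)f\to f$ almost everywhere as $t\to0$, for every $f\in H^s(\R^n)$. The
threshold is
\[
s_n=\frac{n}{2(n+1)}.
\]
Convergence was proved for $s\ge\frac14$ when $n=1$ in \cite{C}, and for $s>s_n$ by
Du, Guth and Li \cite{DGL} when $n=2$ and by Du and Zhang \cite{DZ} when $n\ge3$.
The counterexamples for $s<s_n$ are due to Dahlberg and Kenig \cite{DK} and to
Bourgain \cite{B2}. Convergence at $s=s_n$ for $n\geq 2$ is the subject of the recent
preprints \cite{O1,O2}. The question has also been studied on the torus
\cite{MV,CLS}, for fractal measures \cite{BBCR,DZ} and along sequences of times
\cite{DS}. For several of these variants the threshold does not seem to be known.

The problem for \eqref{eq:NLS} was taken up by Compaan, Luc\`a and Staffilani
\cite{CLS}. For polynomial nonlinearities on $\R^n$ and $\T^n$, they proved almost
everywhere convergence when $s$ exceeds both the linear threshold and the scaling
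exponent
\[
s_c=\frac n2-\frac2p.
\]
This leaves the question of necessity. The linear counterexamples depend on a precise
alignment of phases, and it is conceivable that a nonlinear term could destroy it.

To carry a singularity of the free flow over to \eqref{eq:NLS}, one writes
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+I(t),\qquad I(t)=\pm i\int_0^tS(t-\tau)\big(|u|^pu\big)(\tau)\,d\tau,
\end{equation}
and shows that $I$ cannot cancel it. This is usually done by proving that $I$ is
smoother than $S(t)u_0$, as in the theory of dispersive blow up \cite{BS,BPSS}.
Where such a gain is available, it yields divergence just below the linear
threshold. On $\T^n$ with $n\ge2$, however, even the first Picard iterate gains
nothing (see Remark \ref{rem:nogain}).

Our main result is that the linear and nonlinear problems are equivalent, whether or
not there is a gain. Given a measure $\mu$ and a countable set of times, there is a
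set $Z$, determined by the free group alone, with two properties. Every solution of
\eqref{eq:NLS} converges to its initial value $\mu$-almost everywhere outside $Z$, and
a generic solution is unbounded $\mu$-almost everywhere on $Z$. On $\R^n$ this is
proved for every $p>0$, for both signs and for $s\ge s_c$. On $\T^n$ it is proved for
even $p$ and $s>\max(0,s_c)$. Thus the linear threshold in the theorem of \cite{CLS}
cannot be lowered, even where its value is unknown. On $\R^n$, the convergence
statement is also extended to non-polynomial powers and to critical regularity.

The idea is to let the free term win by a large constant instead of a fraction of a
derivative. The Duhamel term is bounded pointwise by the square function of a small
sequence of free solutions. On the other hand, by maximizing a logarithmic integral,
we find one sequence of free solutions whose square function dominates that of every
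other sequence of the same norm, outside a set of small measure. A random combination of
its members is then a perturbation of the data which no small Duhamel term can cancel.

For $s<s_c$ there is no well-posedness theory in $H^s$, and the equivalence is not
claimed. In the defocusing case finite-energy weak solutions still exist, and a separate
argument shows that all of them converge almost everywhere.

The plan is as follows. Section \ref{sec:prelim} contains the linear theory,
including the extremal sequence. The main theorem is proved in Section \ref{sec:NLS},
subject to an estimate for the Duhamel term. That estimate is established in Section
\ref{sec:duhamel}, where non-elliptic equations are also considered. Section
\ref{sec:torus} treats the periodic problem and Section \ref{sec:weak} the
supercritical one.

\section{Mathematical preliminaries}\label{sec:prelim}

In this section the underlying space is $\R^n$ or $\T^n=(\R/2\pi\Z)^n$, and $s>0$ is
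fixed. We write $H^\infty=\bigcap_kH^k$.

\subsection{The divergence set of the free group}

Let $\cT\subset(0,1]$ be a countable set with $\inf\cT=0$. Unless stated otherwise,
limits as $t\to0$ are taken along $\cT$. Let $\mu$ be a finite Borel measure such that
\begin{equation}\label{eq:frostman}
\mu\big(B(x,r)\big)\le Cr^\alpha\quad\text{for all $x$ and $r>0$},
\qquad\text{where }\max(0,n-2s)<\alpha\le n.
\end{equation}
Fix $\sigma$ with $\frac{n-\alpha}2<\sigma<\min(s,\frac n2)$. The kernel of
$(1-\Delta)^{-\sigma}$ is $O(|x-y|^{2\sigma-n})$, so Schur's test gives the trace
inequality
\begin{equation}\label{eq:trace}
\|f\|_{L^2(\mu)}\le C\|f\|_{H^\sigma}.
\end{equation}
Every $f\in H^s$ is therefore defined $\mu$-almost everywhere. Because $\cT$ is
countable, none of our statements depends on a choice of representatives.

By the \emph{classical case} we mean that $\cT=\Q\cap(0,1]$, and that $d\mu=dx$ on
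$\T^n$ or $d\mu=e^{-|x|^2}dx$ on $\R^n$. The passage from rational to real times is
made in Corollary \ref{cor:Rn}.

Let $\cH$ be the space of sequences $F=(f_j)$ in $H^s$ with
$\|F\|^2=\sum_j\|f_j\|_{H^s}^2<\infty$. Define
\[
\cG_tF(x)=\Big(\sum_j|S(t)f_j(x)|^2\Big)^{1/2},\qquad
Z_F=\Big\{x:\limsup_{t\to0}\cG_tF(x)=\infty\Big\}.
\]
By \eqref{eq:trace}, $\|\cG_tF\|_{L^2(\mu)}\le C\|F\|$. If $\sum_k\|F^k\|^2<\infty$,
then $\bigoplus_kF^k\in\cH$ denotes a sequence listing all the entries of all the
$F^k$. Its square function is at least $\cG_tF^k$ for every $k$.

The first lemma is a vector-valued form of a classical observation of Banach and Saks
(see \cite{Sa}).

\begin{lemma}\label{lem:Z}
There is $F_*\in\cH$ with $\|F_*\|\le1$ such that the set $Z=Z_{F_*}$ has the following
properties.
\begin{enumerate}
\item For every $F\in\cH$, $\mu(Z_F\setminus Z)=0$.
\item For every $f\in H^s$, $S(t)f(x)\to f(x)$ for $\mu$-almost every $x\notin Z$.
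\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F^k$, $k\geq1$, of norm at most one with $\mu(Z_{F^k})\to\sup_F\mu(Z_F)$, and put
$F_*=\bigoplus_k2^{-k}F^k$. Then $\mu(Z)$ equals the supremum. Since
$Z_{F_*\oplus F}\supset Z\cup Z_F$, assertion (1) follows.

For (2), take $f^k\in H^\infty$ with $\|f-f^k\|_{H^s}\le4^{-k}$ and let
$F=(2^k(f-f^k))_k$. As $S(t)f^k\to f^k$ uniformly,
\[
\limsup_{t\to0}|S(t)f-f|\le2^{-k}\Big(\cG_0F+\limsup_{t\to0}\cG_tF\Big)
\]
for every $k$. By (1), the bracket is finite almost everywhere outside $Z$.
\end{proof}

In the classical case, $Z$ is determined by the maximal inequality
\begin{equation}\label{eq:max}
\Big\|\sup_{0<t\le1}|S(t)f|\Big\|_{L^1(B)}\le C\|f\|_{H^s},\qquad f\in H^\infty,
\end{equation}
where $B=[0,2\pi]^n$. The proof is Stein's argument \cite{St}.

\begin{lemma}\label{lem:01}
In the classical case, if \eqref{eq:max} holds, then $Z$ is a null set and
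\begin{equation}\label{eq:vmax}
\Big\|\sup_{t\in\cT}\cG_tF\Big\|_{L^1(B)}\le C\|F\|,\qquad F\in\cH.
\end{equation}
If \eqref{eq:max} fails, then the complement of $Z$ is a null set.
\end{lemma}

\begin{proof}
Suppose \eqref{eq:max} holds. For finite $J\subset\cT$ it extends by density to all
$f\in H^s$, with the supremum taken over $J$. If the $g_j$ are independent standard
complex Gaussians, then
\[
\max_{t\in J}\cG_tF\le C\,\mathbb E\max_{t\in J}\Big|S(t)\sum_jg_jf_j\Big|.
\]
Integrating and letting $J$ increase to $\cT$ gives \eqref{eq:vmax}. By translation
invariance, $Z$ is null.

Suppose \eqref{eq:max} fails. Then the corresponding weak $(2,2)$ inequality fails as
well. By the group property, it fails on every time interval $(0,\frac1k]$. So there are
$f_k\in H^\infty$ for which the sets
\[
A_k=\Big\{x\in B:\sup_{0<t\le1/k}|S(t)f_k(x)|>k\Big\}
\]
satisfy $\|f_k\|_{H^s}^2<2^{-k}|A_k|$. By continuity, rational times suffice in this
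supremum. Translate $A_k$ by $\lceil|A_k|^{-1}\rceil$ independent vectors, uniformly
distributed in $[-2\pi,2\pi]^n$. Each point of $B$ is covered with probability at least
$c=c(n)>0$, so some choice of the vectors covers a subset of $B$ of measure at least
$c|B|$. The corresponding translates of all the $f_k$ form a sequence $F\in\cH$ with
$|Z_F|\ge c|B|$. Hence $Z$ is not null. By Lemma \ref{lem:Z}(1), every translate of $Z$
is contained in $Z$ up to a null set. Therefore $Z$ has full measure.
\end{proof}

The linear results that will be needed are collected in the next lemma.

\begin{lemma}[\cite{C,KPV,DGL,DZ,DK,B2}]\label{lem:linear}
On $\R^n$, the inequality \eqref{eq:max} holds for $s>s_n$, and for $s=\frac14$ if
$n=1$, even with $L^2(B)$ in place of $L^1(B)$. It fails for $s<s_n$.
\end{lemma}

\subsection{An extremal sequence of free solutions}

For a finite set $J\subset\cT$, write $\cG_JF=\max_{t\in J}\cG_tF$.

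\begin{lemma}\label{lem:extremal}
Let $J\subset\cT$ be finite, and let $\nu$ be a probability measure bounded by a multiple
of $\mu$. There is $F\in\cH$ with $\|F\|\le1$ such that
\begin{equation}\label{eq:extremal}
\nu\big\{1+\cG_JF'>\lambda(1+\cG_JF)\big\}\le\frac2{\log\lambda}
\end{equation}
for every $\lambda>1$ and every $F'\in\cH$ with $\|F'\|\le1$.
\end{lemma}

\begin{proof}
The functional $\Phi(F)=\int\log(1+\cG_JF)\,d\nu$ is bounded on the unit ball of $\cH$,
by \eqref{eq:trace} and because $J$ is finite. Choose $F$ in this ball with $\Phi(F)$
within $1$ of the supremum. For any $F'$ in the ball, $F''=\frac12(F\oplus F')$ is in the
ball too, and
\[
1+\cG_JF''\ge\tfrac12\big(1+\max(\cG_JF,\cG_JF')\big).
\]
The inequality $\Phi(F'')\le\Phi(F)+1$ thus gives
\[
\int\log\frac{1+\max(\cG_JF,\cG_JF')}{1+\cG_JF}\,d\nu\le1+\log2<2 .
\]
The integrand is nonnegative, so \eqref{eq:extremal} follows from Chebyshev's inequality.
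\end{proof}

\begin{remark}
The lemma is a change of density in the spirit of Nikishin's theorem \cite{N}, and
maximizing an expected logarithm is a familiar device in portfolio theory \cite{BC}.
Two features matter here. The bound does not depend on $J$, and the weight $\cG_JF$ is
itself produced by free solutions.
\end{remark}

The functions which can be compared with this weight are the following.

\begin{definition}\label{def:D}
A sequence $F=(f_j)\in\cH$ \emph{dominates} a function $v:[0,T]\to H^s$ if, for every
$t\in[0,T]$, there are complex numbers $c_j(t)$ such that
\[
v(t)=\sum_jc_j(t)S(t)f_j,\qquad\sum_j|c_j(t)|^2\le1 .
\]
The infimum of $\|F\|$ over all such $F$ is denoted by $\|v\|_{D_T}$.
\end{definition}

If $F$ dominates $v$, then \eqref{eq:trace} and the Cauchy--Schwarz inequality give, for
each $t\in[0,T]$,
\begin{equation}\label{eq:dom}
|v(t,x)|\le\cG_tF(x)\qquad\text{for $\mu$-almost every $x$.}
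\end{equation}

\section{Convergence and divergence for nonlinear Schr\"odinger equations}\label{sec:NLS}

In this section \eqref{eq:NLS} is posed on $\R^n$, with either sign, and
\begin{equation}\label{eq:range}
p>0,\qquad 0<s<\frac n2,\qquad s\ge s_c,\qquad
\text{$s<1$ unless $p$ is an even integer.}
\end{equation}
Since $s_n<\frac12$, the upper bounds on $s$ do not affect the location of the
classical threshold.

\subsection{Local well-posedness in $H^s$}

Following Cazenave and Weissler \cite{CW}, put
\[
\rho=\frac{n(p+2)}{n+sp},\qquad\gamma=\frac{4(p+2)}{p(n-2s)},\qquad
Y_T=L^\gamma\big([0,T];H^{s,\rho}(\R^n)\big),
\]
where $H^{s,\rho}$ is the Bessel potential space. Then
$\frac2\gamma=\frac n2-\frac n\rho$, and $s\ge s_c$ means that $\gamma\ge p+2$. Thus
$(\gamma,\rho)$ is a Strichartz pair with $\gamma>2$. The local theory of \cite{CW} is
needed in the following form.

\begin{proposition}\label{prop:LWP}
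Assume \eqref{eq:range}. There are $r_0,C>0$ with the following property. For every
$\varphi\in H^s$ and $0<r\le r_0$ there is $T\in(0,1]$ such that each $u_0$ with
$\|u_0-\varphi\|_{H^s}<r$ gives rise to a unique solution $u\in C([0,T];H^s)\cap Y_T$, and
\begin{equation}\label{eq:force}
\big\||u|^pu\big\|_{L^{\gamma'}([0,T];H^{s,\rho'})}\le Cr^{p+1}.
\end{equation}
These solutions are bounded in $C([0,T];H^s)$, and any two of them satisfy
$\|u(t)-v(t)\|_{L^2}\le C\|u_0-v_0\|_{L^2}$.
\end{proposition}

\begin{proof}
One has $H^{s,\rho}\subset L^{\rho^*}$ with $\frac1{\rho^*}=\frac1\rho-\frac sn$, and
$\frac1{\rho'}=\frac p{\rho^*}+\frac1\rho$. Also $\frac1{\gamma'}\ge\frac{p+1}\gamma$. For
$T\le1$, H\"older's inequality and the fractional chain and product rules \cite{ChW} give
\begin{align*}
\big\||u|^pu\big\|_{L^{\gamma'}H^{s,\rho'}}&\le C\|u\|_{Y_T}^{p+1},\\
\big\||u|^pu-|v|^pv\big\|_{L^{\gamma'}L^{\rho'}}
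&\le C\big(\|u\|_{Y_T}^p+\|v\|_{Y_T}^p\big)\|u-v\|_{L^\gamma L^\rho}.
\end{align*}
Choose $T$ so that $\|S(t)\varphi\|_{Y_T}\le r$. The Strichartz estimates give
$\|S(t)u_0\|_{Y_T}\le C_0r$, with $C_0$ independent of $\varphi$. If $r_0$ is small,
the right-hand side of \eqref{eq:duhamel} is a contraction of the set
$\{\|u\|_{Y_T}\le2C_0r\}$, which is complete for the metric of $L^\gamma L^\rho$. The
remaining assertions follow from the two displayed bounds and the Strichartz estimates.
\end{proof}

\subsection{Equivalence of the linear and nonlinear problems}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Let $\mu$ and $\cT$ be as in Section \ref{sec:prelim}, and let
$Z$ be the set given by Lemma \ref{lem:Z}.
\begin{enumerate}
\item For every $u_0\in H^s$, the solution of \eqref{eq:NLS} satisfies
\[
\lim_{t\to0}u(t,x)=u_0(x)\qquad\text{for $\mu$-almost every $x\notin Z$.}
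\]
\item For every $u_0$ in a dense $G_\delta$ subset of $H^s$,
\[
\limsup_{t\to0}|u(t,x)|=+\infty\qquad\text{for $\mu$-almost every $x\in Z$.}
\]
\end{enumerate}
Both statements also hold for the free equation. Consequently, $\mu$-almost everywhere
convergence holds for all solutions of \eqref{eq:NLS} with data in $H^s$ if and only if
it holds for all free solutions with data in $H^s$.
\end{theorem}

\begin{proof}
Only the following property of the equation will be used.

\smallskip
\begin{itemize}
\item[(P)] For every $\varphi\in H^s$ and $\delta>0$ there are arbitrarily small $r>0$,
each with a time $T>0$, such that for $\|u_0-\varphi\|_{H^s}<r$ the solution exists on
$[0,T]$ and $\|I\|_{D_T}<\delta r$. Moreover, for each $t\le T$ the map $u_0\mapsto u(t)$
is continuous from this ball into $L^2(\mu)$.
\end{itemize}
\smallskip

For the free equation (P) is trivial. For \eqref{eq:NLS}, the bound \eqref{eq:force} and
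Proposition \ref{prop:key} below give $\|I\|_{D_T}\le Cr^{p+1}$. The continuity follows
from Proposition \ref{prop:LWP}, interpolation between $L^2$ and $H^s$, and
\eqref{eq:trace}.

\medskip
\emph{Step 1.} We prove (1). Apply (P) with $\varphi=u_0$. This gives times $T_k>0$ and
sequences $F^k$ with $\|F^k\|\le4^{-k}$ such that $F^k$ dominates $I$ on $[0,T_k]$. Let
$F=\bigoplus_k2^kF^k$. By \eqref{eq:dom},
\[
\limsup_{t\to0}|I(t,x)|\le2^{-k}\limsup_{t\to0}\cG_tF(x)
\]
for every $k$ and almost every $x$. Lemma \ref{lem:Z}(1) shows that $I(t,x)\to0$ almost
everywhere outside $Z$. The free term converges there by Lemma \ref{lem:Z}(2).

\medskip
\emph{Step 2.} For (2), assume $\mu(Z)>0$ and let $\nu$ be the restriction of $\mu$ to $Z$,
normalized to have mass one. For an integer $m\ge1$, let $\mathcal O_m$ be the set of data for
which there is a finite set $J\subset\cT\cap(0,\frac1m)$, within the interval of existence,
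such that
\begin{equation}\label{eq:Om}
\nu\Big\{x:\max_{t\in J}|u(t,x)|>m\Big\}>1-\frac1m .
\end{equation}
If $u_0\in\bigcap_m\mathcal O_m$, then $\nu$-almost every $x$ belongs to infinitely many of
the sets in \eqref{eq:Om}, and the conclusion of (2) holds. By Baire's theorem, it is
enough to find interior points of $\mathcal O_m$ arbitrarily close to a given
$\varphi\in H^s$.

The parameters are chosen in the following order. First set
\[
\eta=\frac1{6m},\qquad\lambda=e^{2/\eta},\qquad\delta=\frac{\sqrt\eta}{8\lambda}.
\]
Next take $r$, as small as desired, and $T<\frac1m$ from (P). Then choose $A\ge1$ with
$\frac14r\sqrt\eta\,A>m$. Finally, by the definition of $Z$, there is a finite set
$J\subset\cT\cap(0,T)$ such that
\[
\nu\big\{\cG_JF_*<\lambda(1+A)\big\}\le\eta .
\]
Let $F=(f_j)$ be the sequence given by Lemma \ref{lem:extremal} for this $J$, and write
$w=\cG_JF$. Taking $F'=F_*$ in \eqref{eq:extremal}, we find that
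\begin{equation}\label{eq:wlarge}
\nu\{w<A\}\le2\eta .
\end{equation}

\medskip
\emph{Step 3.} We now replace the sequence $F$ by a single datum. Let the $g_j$ be
independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$, and put
\[
f=\sum_jg_jf_j,\qquad u_0=\varphi+\frac r2f .
\]
Since $\mathbb E\|f\|_{H^s}^2\le1$, we have $\|u_0-\varphi\|_{H^s}<r$ with probability at
least $\frac34$.

For each $t\in J$, the series for $S(t)f$ converges in $L^2$ of the product of $\mu$ and the
probability measure. So for almost every $x$, the variable $S(t)f(x)$ is a centered complex
Gaussian of variance $\cG_tF(x)^2$. Suppose $w(x)\ge A$, and choose $t\in J$ with
$\cG_tF(x)=w(x)$. The density of $S(t)f(x)$ is at most $1/(\pi w(x)^2)$. It therefore lies in
any given disc of radius $\sqrt\eta\,w(x)$ with probability at most $\eta$. By Fubini's
theorem, the set
\[
X=\Big\{x:\ w(x)\ge A,\ \ \max_{t\in J}|S(t)u_0(x)|\le\frac r2\sqrt\eta\,w(x)\Big\}
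\]
satisfies $\mathbb E\,\nu(X)\le\eta$. Hence $\nu(X)\le2\eta$ with probability at least
$\frac12$. Fix a realization for which
\begin{equation}\label{eq:X}
\|u_0-\varphi\|_{H^s}<r\qquad\text{and}\qquad\nu(X)\le2\eta .
\end{equation}

\medskip
\emph{Step 4.} Let $u$ be the solution with this datum. By (P), its Duhamel term is
dominated by $\delta rF'$ for some $F'$ with $\|F'\|\le1$. The sequence $F'$ depends on $F$
and on the realization, but \eqref{eq:extremal} holds for every $F'$. So, outside a set of
$\nu$-measure at most $\eta$, the condition $w\ge A$ implies
\[
\max_{t\in J}|I(t)|\le\delta r\,\cG_JF'\le\delta r\lambda(1+w)\le2\delta r\lambda w
=\frac r4\sqrt\eta\,w .
\]
Together with \eqref{eq:wlarge} and \eqref{eq:X}, this shows that
\[
\max_{t\in J}|u(t)|\ge\frac r2\sqrt\eta\,w-\frac r4\sqrt\eta\,w\ge\frac r4\sqrt\eta\,A>m
\]
outside a set of $\nu$-measure at most $5\eta<\frac1m$. This is \eqref{eq:Om}. Both
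inequalities in \eqref{eq:Om} are strict, so it persists under small perturbations in
$L^2(\mu)$ of the functions $u(t)$, $t\in J$. By the continuity in (P), $u_0$ is an interior
point of $\mathcal O_m$. This proves (2).

The last assertion follows because both conditions in it are equivalent to $\mu(Z)=0$.
\end{proof}

In the classical case the theorem gives the threshold explicitly.

\begin{corollary}\label{cor:Rn}
Assume \eqref{eq:range}.
\begin{enumerate}
\item Let $s>s_n$, or $n=1$ and $s=\frac14$. Then every solution has a representative which
is continuous in $t$ on some interval $[0,T]$ for almost every $x\in\R^n$. In particular,
$u(t,x)\to u_0(x)$ almost everywhere as $t\to0$ through real values.
\item Let $s<s_n$. Then for a dense $G_\delta$ set of data in $H^s$, one has
$\limsup_{t\to0}|u(t,x)|=+\infty$ for almost every $x\in\R^n$, even along rational times.
\end{enumerate}
\end{corollary}

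\begin{proof}
Part (2) follows from Theorem \ref{thm:main} and Lemmas \ref{lem:01} and \ref{lem:linear}.
For (1), property (P) shows that $u$ is dominated on some $[0,T]$ by a sequence $F\in\cH$.
Let $P_N$ be the Fourier projection onto $|\xi|\le N$. The functions $P_Nu$ are continuous,
and $(P_N-P_{N'})u$ is dominated by $(P_N-P_{N'})F$, whose norm tends to zero as
$N,N'\to\infty$. By \eqref{eq:vmax}, the sequence $P_Nu$ converges in $L^1(B;C[0,T])$, and
likewise on every translate of $B$. Its limit is the required representative.
\end{proof}

\begin{remark}
The range in (2) is nonempty exactly when $p<4(n+1)/n^2$. This includes all mass-critical
and mass-subcritical equations. As for the endpoint, linear convergence at $s=s_n$ forces
$Z$ to be null, and hence implies \eqref{eq:max}. Granting the results of \cite{O1,O2}, part
(1) therefore holds at $s=s_n$ in every dimension. Nothing else here depends on those
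preprints.
\end{remark}

\begin{remark}
Other linear results transfer in the same way, subject to \eqref{eq:range}. For instance,
if $s\ge\frac n4$, then all solutions converge $\mu$-almost everywhere for every $\mu$
satisfying \eqref{eq:frostman}, by \cite{BBCR}. For smaller $s$, the measures for which
convergence fails are exactly those for which it fails in the linear problem. If $n=1$,
$s<\frac14$ and $\cT=\{k^{-\beta}:k\ge1\}$, then \cite{DS} shows that all solutions converge
almost everywhere along $\cT$ if and only if $s\ge\frac1{2+\beta}$.
\end{remark}

\section{Domination of the Duhamel term and applications}\label{sec:duhamel}

\subsection{Domination by free solutions}

The next estimate is what remains to be proved in Theorem \ref{thm:main}. It rests on the
dyadic decomposition of Christ and Kiselev \cite{CK}. It could also be deduced from the
theory of the atomic space $U^2$ of Koch and Tataru \cite{KT}, but a direct proof is short.

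\begin{proposition}\label{prop:key}
Let $(\gamma,\rho)$ be a Strichartz pair with $\gamma>2$. Then, with $C$ independent of $T$,
\[
\Big\|\int_0^tS(t-\tau)G(\tau)\,d\tau\Big\|_{D_T}\le C\|G\|_{L^{\gamma'}([0,T];H^{s,\rho'})}.
\]
\end{proposition}

\begin{proof}
Normalize the norm of $G$ to be one. Set $\theta=1/\gamma'>\frac12$ and
\[
h(t)=\int_0^tS(-\tau)G(\tau)\,d\tau,\qquad
\omega(t)=\int_0^t\|G(\tau)\|_{H^{s,\rho'}}^{\gamma'}\,d\tau .
\]
The dual Strichartz estimate gives $\|h(t)-h(t')\|_{H^s}\le C|\omega(t)-\omega(t')|^\theta$.
Hence $h=k\circ\omega$, where $k:[0,1]\to H^s$ is H\"older continuous of order $\theta$ and
$k(0)=0$. For $l\ge0$ and $1\le j\le2^l$, let
\[
d_{l,j}=k(j2^{-l})-k\big((j-1)2^{-l}\big),\qquad\text{so that}\qquad
\|d_{l,j}\|_{H^s}\le C2^{-l\theta}.
\]
The binary expansion of $y\in[0,1]$ expresses $k(y)$ as a sum of these increments, with at most
one from each level $l$. Put $a=\frac12(\theta-\frac12)$ and
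\[
f_{l,j}=C_a2^{al}d_{l,j},\qquad\text{where}\quad C_a^2=\sum_{l\ge0}2^{-2al}.
\]
Each $k(y)$ is then a combination of the $f_{l,j}$ whose coefficients have $\ell^2$-norm at
most one. So $(f_{l,j})$ dominates $S(t)h(t)$. Finally,
\[
\sum_{l,j}\|f_{l,j}\|_{H^s}^2\le C\sum_l2^{l(1+2a-2\theta)}=C\sum_l2^{-2al}<\infty .\qedhere
\]
\end{proof}

\subsection{Non-elliptic equations and Davey--Stewartson systems}

Apart from Lemma \ref{lem:linear}, the linear theory of Section \ref{sec:prelim} used only
that $S(t)$ is a strongly continuous unitary group of Fourier multipliers. The same is
true of Steps 1--4 above. Consider on $\R^2$ the equations
\begin{equation}\label{eq:DS}
i\partial_tu+\partial_{x_1}^2u\pm\partial_{x_2}^2u=a|u|^2u+b\,u\,R_1^2(|u|^2),
\end{equation}
where $a,b\in\R$ and $R_1$ is the first Riesz transform.

\begin{corollary}
Let $0<s<1$. Theorem \ref{thm:main} holds for \eqref{eq:DS}, with $Z$ defined by its linear
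part. For the sign $-$, all solutions converge almost everywhere if $s\ge\frac12$, while
generic solutions are unbounded almost everywhere as $t\to0$ if $s<\frac12$.
\end{corollary}

\begin{proof}
The Strichartz estimates hold for both signs \cite{GS}, and $R_1$ is bounded on $L^q$ and
$H^{s,q}$ for $1<q<\infty$. So Propositions \ref{prop:LWP} and \ref{prop:key} hold with
$n=p=2$, and (P) follows. For the sign $-$, Rogers, Vargas and Vega \cite{RVV} showed that
\eqref{eq:max} holds if and only if $s\ge\frac12$. Now apply Lemma \ref{lem:01}.
\end{proof}

\section{The periodic problem}\label{sec:torus}

We turn to \eqref{eq:NLS} on $\T^n$. Solutions are taken in Bourgain's spaces \cite{B1}, with
norm $\|u\|_{X^{s,b}}=\|S(-t)u\|_{H^b(\R;H^s)}$ and $b>\frac12$.

\begin{theorem}\label{thm:torus}
Let $p$ be a positive even integer and $s>\max(0,s_c)$. Then the conclusions of Theorem
\ref{thm:main} hold on $\T^n$. If in addition $s<s_n$, then for a dense $G_\delta$ set of data,
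$\limsup_{t\to0}|u(t,x)|=+\infty$ for almost every $x\in\T^n$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We recall the standard multilinear estimate. Let
$e(q)=\max(0,\frac n2-\frac{n+2}q)$, and let $P_Q$ be the Fourier projection onto a cube $Q$ of
side $N\geq1$. The theorem of Bourgain and Demeter \cite{BD} and Galilean invariance give, for
$2<q<\infty$ and $\eps>0$,
\[
\|S(t)P_Qf\|_{L^q([0,1]\times\T^n)}\le CN^{e(q)+\eps}\|f\|_{L^2}.
\]
The same bound then holds for $P_Q:X^{0,b}\to L^q(\R\times\T^n)$, for every $b>\frac12$. By
the inequalities of Sobolev and Bernstein, $P_Q:X^{0,\frac12-\frac1q}\to L^q$ has norm
$O(N^{n/2})$. Interpolating, we find for each $\eps>0$ a number $b'\in(0,\frac12)$ such that
\begin{equation}\label{eq:cube}
\|P_Qu\|_{L^q}\le CN^{e(q)+\eps}\|P_Qu\|_{X^{0,b'}} .
\end{equation}

Put $s_+=\max(0,s_c)$. There are $q_1,q_2\in(2,\infty)$ with
\[
\frac3{q_1}+\frac{p-1}{q_2}=1,\qquad3e(q_1)=e(q_2)=s_+ .
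\]
Indeed, take $q_2=\frac12(n+2)p$ if $s_c\ge0$, and $q_1=q_2=4$ in the remaining case $n=1$,
$p=2$. Consider an integral of a product of $p+2$ functions $u_i$, or their conjugates, with
dyadic frequencies $N_1\ge\dots\ge N_{p+2}$. It vanishes unless $N_1\le CN_2$. Split $u_1$ and
$u_2$ into cubes of side $N_3$. Each cube for $u_1$ interacts with boundedly many cubes for
$u_2$. Place the first three factors in $L^{q_1}$ and the others in $L^{q_2}$. By
\eqref{eq:cube} and the Cauchy--Schwarz inequality, the integral is at most
\[
C\prod_{i\ge3}N_i^{s_++3\eps}\prod_i\|u_i\|_{X^{0,b'}} .
\]
If $3\eps<s-s_+$, duality and summation over the frequencies yield
\begin{equation}\label{eq:multi}
\|u_1\bar u_2u_3\cdots u_{p+1}\|_{X^{s,-b'}}\le C\prod_i\|u_i\|_{X^{s,b'}} .
\end{equation}

\medskip
\emph{Step 2.} Fix $b\in(\frac12,1-b')$ and a smooth function $\chi$ supported in $(-2,2)$ and
equal to $1$ on $[-1,1]$. For $T\le1$, one has the linear estimate \cite{GTV}
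\[
\Big\|\chi(t/T)\int_0^tS(t-\tau)G(\tau)\,d\tau\Big\|_{X^{s,b}}\le CT^{1-b-b'}\|G\|_{X^{s,-b'}} .
\]
Together with \eqref{eq:multi}, it allows \eqref{eq:duhamel} to be solved by contraction. On any
bounded set of data and for small $T$, the solution map is Lipschitz into $C([0,T];H^s)$. Moreover,
$S(-t)I(t)$ agrees on $[0,T]$ with a function $h$ supported in $(-2,2)$ such that
$\|h\|_{H^b(\R;H^s)}\le CT^{1-b-b'}$.

Expand $h(t)=\sum_{j\in\Z}e^{ijt}h_j$ on $(-\pi,\pi)$. With $C_b^2=\sum_j\langle j\rangle^{-2b}$,
set
\[
f_j=C_b\langle j\rangle^bh_j,\qquad c_j(t)=C_b^{-1}\langle j\rang^{-b}e^{ijt}.
\]
Then $(f_j)$ dominates $I$, so $\|I\|_{D_T}\le CT^{1-b-b'}$. Given $\delta$ and $r$, this is less
than $\delta r$ for small $T$. Thus (P) holds, and the first assertion is proved.

\medskip
\emph{Step 3.} By Lemma \ref{lem:01}, it remains to see that \eqref{eq:max} fails on $\T^n$ for
$s<s_n$. We recall the example, which is essentially that of \cite{CLS}. For a large integer $L$,
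let $K=2L^n$, $\vartheta=(1,L,\dots,L^{n-1})$ and
\[
f(x)=\sum_{k\in\Z^n,\ |k|_\infty\le L/10}e^{i(Kk+\vartheta)\cdot x}.
\]
At the times $t_j=2\pi j/K^2$, $1\le j\le L^n$,
\[
|S(t_j)f(x)|=\Big|\sum_ke^{ik\cdot(Kx-2\pi y_j)}\Big|,\qquad y_j=j\,(L^{-n},\dots,L^{-1}).
\]
Writing $j$ in base $L$ shows that, modulo $\Z^n$, the points $y_j$ meet every cube of the grid of
side $1/L$. Hence $\max_j|S(t_j)f(x)|\ge cL^n$ for every $x$. On the other hand,
$\|f\|_{H^s}\le CL^{(n+1)s+n/2}$, which is $o(L^n)$ if $s<s_n$.
\end{proof}

\begin{remark}\label{rem:nogain}
To see the absence of smoothing, take $n\ge2$, $p=2$ and $u_0=\cos x_1+N^{-s}e^{iNx_2}$. The
Fourier coefficient of the first Picard iterate of $I$ at $(2,N,0,\dots,0)$ has modulus
$\frac14N^{-s}|\sin2t|$. This iterate is therefore unbounded from $H^s$ to $H^{s+\eps}$ for every
$\eps>0$. Multiplying $u$ by a time-dependent phase does not remove this mode.
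\end{remark}

\section{Weak solutions of supercritical equations}\label{sec:weak}

Finally, consider the defocusing equation on $\R^n$ with an arbitrary power $p>0$. For
$u_0\in H^1\cap L^{p+2}$ there is a weakly continuous distributional solution
\begin{equation}\label{eq:weak}
u\in L^\infty\big([0,\infty);H^1\cap L^{p+2}\big)
\end{equation}
(see \cite{GV}). When $s_c>1$, the results above do not apply to it. Nevertheless, the scaling
exponent is no obstruction to convergence.

\begin{proposition}
Every weak solution in the class \eqref{eq:weak} has a representative which is continuous in
$t\in[0,\infty)$ for almost every $x$. In particular, $u(t,x)\to u_0(x)$ almost everywhere as
$t\to0$ through real values.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $a\in(s_n,\frac12)$ and let $R\ge1$. We claim that
\begin{equation}\label{eq:thin}
\|v\|_{L^2_xL^\infty_t}\le CR^{a-\frac12}\|v\|_{L^2(\R^{1+n})}
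\end{equation}
whenever the space-time Fourier transform of $v$ is supported where $|\xi|\le C$ and
$|\tau+|\xi|^2|\le C/R$.

Tile $\R^{1+n}$ by cubes $Q$ of side $R$. Choose functions $\psi_Q$ with Fourier support in the ball
of radius $1/R$, such that $|\psi_Q|\ge1$ on $Q$ and $\sum_Q|\psi_Q|^2\le C$. Then
\[
\psi_Qv=\int_{|\kappa|\le C/R}e^{i\kappa t}S(t)f_\kappa\,d\kappa,\qquad
\int\|f_\kappa\|_{L^2}^2\,d\kappa\le C\|\psi_Qv\|_{L^2}^2,
\]
where the $f_\kappa$ have bounded frequencies. Rescaling the $L^2$ estimate of Lemma
\ref{lem:linear} gives $\|S(t)f_\kappa\|_{L^2_xL^\infty_t(Q)}\le CR^a\|f_\kappa\|_{L^2}$. By the
Cauchy--Schwarz inequality in $\kappa$,
\[
\|v\|_{L^2_xL^\infty_t(Q)}\le CR^{a-\frac12}\|\psi_Qv\|_{L^2}.
\]
Squaring and summing over $Q$ proves \eqref{eq:thin}.

\medskip
\emph{Step 2.} Extend $u$ to $t<0$ by $S(t)u_0$, and let $w$ be its product with a function in
$C_c^\infty(\R^{1+n})$. Then $w,\nabla w\in L^2$, and
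\[
G=(i\partial_t+\Delta)w\in L^q(\R^{1+n}),\qquad q=\frac{p+2}{p+1}\in(1,2).
\]
Decompose $w=w_0+\sum_Nw_N$ smoothly in the time frequency. Here $N\ge1$ is dyadic,
$|\tau|\le1$ for $w_0$, and $\frac14N^2\le|\tau|\le4N^2$ for $w_N$. Let $R=16N^\eps$, with $\eps>0$
to be chosen. With $\chi$ as in Section \ref{sec:torus}, write $w_N=w_N'+w_N''$, where $w_N'$ is
obtained from $w_N$ by the multiplier $\chi\big(R(\tau+|\xi|^2)/N^2\big)$.

On the Fourier support of $w_N'$, $|\xi|$ is comparable to $N$. So parabolic rescaling of
\eqref{eq:thin} gives
\[
\|w_N'\|_{L^2_xL^\infty_t}\le CR^{a-\frac12}N\|w_N'\|_{L^2}\le CR^{a-\frac12}\|\nabla w\|_{L^2}.
\]
The function $w_N''$ is obtained from $G$ by a multiplier $N^{-2}m(\tau/N^2,\xi/N)$, where $m$ is
supported in $|\tau|\le4$ and
\[
|\partial_\tau^j\partial_\xi^\beta m|\le C_{j,\beta}R^{1+j+|\beta|}\langle\xi\rangle^{-2-|\beta|}.
\]
A dyadic decomposition in $\xi$ shows that the kernel of $m$ has $L^1$-norm at most $CR^{C_n}$,
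with $C_n$ depending only on $n$. Bernstein's inequality in $t$ now gives
\[
\|w_N''\|_{L^q_xL^\infty_t}\le CN^{\frac2q-2}R^{C_n}\|G\|_{L^q}.
\]

Choose $\eps$ with $C_n\eps<2-\frac2q$. Both bounds are then summable in $N$, and
$w_0\in L^2_xL^\infty_t$ by Bernstein's inequality. Each piece is band-limited in $t$, and hence
continuous in $t$ for almost every $x$. The series therefore converges in
$L^1_{\mathrm{loc}}(\R^n;C_b(\R))$. Its sum agrees with $w(t)$ for every $t$, because both are
continuous in $t$ as distributions. As the cutoff was arbitrary, the proposition follows.
\end{proof}

\end{document}
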